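# Sum rules for the transfer of oscillator strength in soliton and bipolaron lattice states of doped Peierls systems

Claude

*Autonomous unpublished manuscript*

(Running head: *Oscillator strength transfer in doped Peierls systems*)

**Abstract**

The share of the oscillator strength carried by excitons from midgap bands is studied analytically in a Peierls model with Ohno interactions. The Hartree-Fock (HF) approximation and the single-excitation configuration-interaction (single-CI) method are used, at arbitrary system size and excess-electron concentration $c$. The following properties are proved:

(1) Three exact sum rules bound the HF share from both sides by $c$ times averages over the midgap levels, at any Coulomb strength. The single-CI changes the ratio of midgap to intercontinuum strength by a factor independent of the size. At weak coupling, the subgap absorption is also of order $c$.

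(2) In the continuum model the share obeys an explicit lower bound that starts linearly and tends to one. It holds for every gap profile and every Hartree potential.

(3) For the self-consistent continuum soliton and bipolaron lattices without Coulomb terms, a bound is obtained in closed form at all concentrations. For solitons of width $\xi$ it starts as $2.72\,c\xi$, equals 0.81 at $c\xi=0.32$, and approaches one as $(c\xi)^{-4}$.

## 1 Introduction

Doping rearranges the optical spectrum of a conjugated polymer. Three facts are relevant here:

- Charged solitons of the Su-Schrieffer-Heeger (SSH) model [1] absorb near midgap, at the expense of the interband transition [2].
- A bipolaron has two midgap levels, which absorb with unequal intensities [3].
- Coulomb interactions bind the electron and the hole, and move intensity to the lowest excitation [4].

Harigaya, Shimoi and Abe [5] combined these ingredients in HF and single-CI calculations on rings of 80 to 121 sites. They found that the share of the lowest exciton is nearly linear at small $c$ and exceeds 80 percent beyond about 5 percent doping.

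The earlier analytical work concerns independent electrons in the continuum model [6], with particular gap profiles. Horovitz [7] derived the conductivity of the soliton lattice and the total sum rule. Kivelson et al [8] treated a single soliton, and Choi and Mele [9] treated soliton and polaron lattices. These calculations need explicit wavefunctions. We know of no derivation of the concentration dependence for a general profile, or with long-range interactions and excitons.

The purpose of this paper is to give one. We use sum rules in which each transition is weighted by the *sum* of its two orbital energies. Hierarchies of dipole sum rules [10] and moment inequalities for optical spectra [11] are well known. The cancellation of transitions inside a chosen set of levels is borrowed from the trace identities of Harrell and Stubbe [12]. What is new is their use to isolate the midgap strength, the resulting bounds, and the control of the single-CI.

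The model and some estimates are given in §2. Solitons are treated in §3 and bipolarons in §4. A summary follows in §5, and the limits of the results are discussed in §6.

## 2 Model

We use the model of [5], with unit lattice constant. The $N$ sites lie at $z_j=re^{2\pi ij/N}$, where $r=N/2\pi$. Their distances $\varrho_{ij}=|z_i-z_j|$ satisfy $2|i-j|/\pi\le\varrho_{ij}\le|i-j|$, with $|i-j|$ measured along the ring. The electronic hamiltonian is

$$H=-\sum_{i,\sigma}t_i(c^\dagger_{i\sigma}c_{i+1,\sigma}+{\rm h.c.})+U\sum_i\Big(n_{i\uparrow}-\frac{n_{\rm el}}2\Big)\Big(n_{i\downarrow}-\frac{n_{\rm el}}2\Big)+\sum_{i<j}W_{ij}(n_i-n_{\rm el})(n_j-n_{\rm el}).\tag{1}$$

Here $W_{ij}=(U^{-2}+\varrho_{ij}^2/\lambda^2)^{-1/2}$ is the Ohno potential, and $\lambda=r_0V$ in the notation of [5]. The hoppings $t_i$ contain the lattice distortion and the Brazovskii-Kirova term [13]. We allow any pattern and put $T=\max|t_i|$. There are $n=cN$ excess electrons, so $n_{\rm el}=1+c$.

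We take any real, spin-restricted HF solution. Up to a constant, its one-electron hamiltonian is

$$h=h_0+\Phi-W\circ P,\qquad \Phi_i=\sum_jW_{ij}(2P_{jj}-n_{\rm el}).\tag{2}$$

The matrix $h_0$ is the hopping term and $\circ$ is the entrywise product. The matrix $P$ projects on the lowest $(N+n)/2$ orbitals, and $Q=1-P$.

Let S denote the $n$ highest occupied orbitals. They are the midgap levels of $n$ solitons or of $n/2$ bipolarons. The other occupied orbitals form the set V, and the empty ones form C. Thus $P=P_S+P_V$. With $\varepsilon_C$ the bottom of C and $\varepsilon_V$ the top of V, we define

$$g=\varepsilon_C-\varepsilon_S^{\max},\qquad g'=\varepsilon_S^{\min}-\varepsilon_V,\qquad G=\varepsilon_C-\varepsilon_V .$$

For the discrete model we assume $g>0$.

A singlet excitation is a matrix $d=QdP$. We use the Hilbert-Schmidt product $(\cdot,\cdot)$, with norm $\|\cdot\|_2$, and write $\|\cdot\|$ for the operator norm. The single-CI hamiltonian of [5] is

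$$\mathcal H=L+2\mathcal J-\mathcal K,\qquad Ld=[h,d],\quad \mathcal Kd=Q(W\circ d)P,\quad \mathcal Jd=Q\,\phi[d]\,P,\tag{3}$$

where $\phi[d]$ is the potential $\sum_jW_{ij}d_{jj}$. Its real eigenvectors $\nu$ have energies $\Omega_\nu\ge\Omega_1$, and we assume $\Omega_1>0$.

The transition dipole is $d_S+d_V$, with $d_S=QzP_S$ and $d_V=QzP_V$. Put $a^S_\nu=(\nu,d_S)$ and $a^V_\nu=(\nu,d_V)$. Apart from a spin factor, the state $\nu$ has oscillator strength $\Omega_\nu|a^S_\nu+a^V_\nu|^2$, summed over the two polarizations. The strengths of the two kinds of exciton, and the midgap share, are

$$f_S=(d_S,\mathcal Hd_S),\qquad f_V=(d_V,\mathcal Hd_V),\qquad \rho=\frac{f_S}{f_S+f_V}.\tag{4}$$

In [5] each eigenstate is instead assigned to its largest component. Accordingly we also consider $R$, the fraction of the total strength in states with $|a^S_\nu|\ge|a^V_\nu|$. A superscript 0 denotes HF values, obtained by replacing $\mathcal H$ with $L$. In HF the two definitions coincide.

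Three estimates will be needed. Define $v_l=\max_i\sum_j\varrho_{ij}^{\,l}|h_{ij}|$ for $l=1,2$. These numbers bound $\|[z,h]\|$ and $\|[z,[z,h]]\|$.

*(a) Matrix elements across the gap.* For any matrix $X$ we have $QXP=\int_0^\infty e^{-\tau h}Q[h,X]Pe^{\tau h}d\tau$. Hence

$$\|QXP\|\le\|[h,X]\|/g,\qquad \|QXP_V\|\le\|[h,X]\|/G.\tag{5}$$

*(b) The Ohno potential.* The matrix $W$ is a positive mixture of Gaussians, so it is positive semidefinite. Schur's theorem [14] then gives $\|W\circ X\|\le U\|X\|$.

The total variation of $W$ around the ring is at most $2U$. If $|q_j|\le1$, the potential $\phi_i=\sum_jW_{ij}q_j$ therefore satisfies

$$|\phi_i-\phi_j|\le\pi U\varrho_{ij},\qquad \|[h,\phi]\|\le\pi Uv_1.\tag{6}$$

*(c) Independence of the size.* The numbers $v_1$ and $v_2$ are bounded in terms of $T$, $\lambda$ and $g$ alone.

To see this, write $X'=[z,X]$, $p_1=\|P'\|$ and $p_2=\|P''\|$. Equation (5) gives $p_1\le v_1/g$. Differentiating $P^2=P$ twice bounds the diagonal blocks of $P''$ by $2p_1^2$. The identity $[h,P'']=-[h'',P]-2[h',P']$ and (5) bound the other two blocks. Thus $p_2\le6v_1^2/g^2+v_2/g$.

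The Cauchy-Schwarz inequality with the weight $1+\varrho_{ij}^2/\ell^2$, optimized over $\ell$, gives Carlson's inequality

$$\sum_{j\ne i}|u_j|\le\pi\Big(\sum_j u_j^2\Big)^{1/4}\Big(\sum_j\varrho_{ij}^2u_j^2\Big)^{1/4}.$$

Apply it to $u_j=P_{ij}$ and to $u_j=\varrho_{ij}P_{ij}$, and use $W_{ij}\le\lambda/\varrho_{ij}$. The result is

$$v_1\le2T+\pi\lambda\sqrt{p_1},\qquad v_2\le2T+\pi\lambda\sqrt{p_1p_2}.\tag{7}$$

The right sides grow only as $\sqrt{v_1}$ and $\sqrt{v_2}$, which proves the claim for every Coulomb strength.

## 3 Soliton lattice systems

We first consider the HF absorption and then exciton effects. The continuum limit follows. The shape of the defects is not used until §3.4.

### 3.1 Sum rules for the midgap levels

Let $X$ run over the real and imaginary parts of $z$. For $s\in{\rm S}$ and any orbital $\beta$, define

$$w_{\beta s}=(\varepsilon_\beta-\varepsilon_s)\sum_X|X_{\beta s}|^2,\qquad \sigma_{\beta s}=\varepsilon_\beta+\varepsilon_s,\qquad M_l=\sum_{s\in{\rm S}}\sum_{\beta\notin{\rm S}}w_{\beta s}\sigma_{\beta s}^{\,l}.$$

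Since $w$ is antisymmetric and $\sigma$ is symmetric, the terms with $\beta\in{\rm S}$ sum to zero. They may be added, and completeness gives

$$M_0=\sum_{s}\mu_1,\qquad M_1=\sum_s(\mu_2+2\varepsilon_s\mu_1),\qquad M_3=\sum_s(\mu_4+6\varepsilon_s\mu_3+12\varepsilon_s^2\mu_2+8\varepsilon_s^3\mu_1).\tag{8}$$

Here $\mu_l=\sum_{X,\beta}|X_{\beta s}|^2(\varepsilon_\beta-\varepsilon_s)^l$. With $C_1=[h,X]$ and $C_2=[h,C_1]$, these are expectation values in the orbital $s$:

$$\mu_1=\tfrac12\sum_X\langle[X,C_1]\rangle,\quad \mu_2=\sum_X\langle C_1^\dagger C_1\rangle,\quad \mu_3=\sum_X\langle C_1^\dagger C_2\rangle,\quad \mu_4=\sum_X\langle C_2^\dagger C_2\rangle.$$

Choose the zero of energy so that $\varepsilon_V+\varepsilon_S^{\min}+\varepsilon_S^{\max}+\varepsilon_C=0$. Put $m_l=M_l/n$ and $\gamma=(g+g')/2$. The total HF strength is $f_S^0+f_V^0=NF$, where the ordinary sum rule gives $F=-\frac1{2N}\sum_{ij}\varrho_{ij}^2h_{ij}P_{ij}$.

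**Result 1.** *For every $N$, $c$, $U$ and $\lambda$,*

$$\frac{c}{2F}\Big(m_0+\sqrt{m_1^3/m_3}\Big)\le\rho^0\le\frac c{2F}\Big(m_0+\frac{m_1}\gamma\Big).\tag{9}$$

*The $m_l$ are bounded in terms of $T,U,\lambda,g,G$ only.*

For $\beta\in{\rm C}$ we have $w\ge0$ and $\sigma\ge\gamma$. For $\beta\in{\rm V}$ we have $w\le0$ and $\sigma\le-\gamma$. Therefore, with sums over $s\in{\rm S}$ and $\beta\notin{\rm S}$,

$$2f_S^0=M_0+\sum|w|,\qquad M_1=\sum|w||\sigma|,\qquad M_3=\sum|w||\sigma|^3 .$$

Hölder's inequality gives $\sum|w|\ge(M_1^3/M_3)^{1/2}$, and clearly $\sum|w|\le M_1/\gamma$. This proves (9).

For the last statement, note that $|\varepsilon_s|\le G$, $\|C_1\|\le v_1$ and $\|[X,C_1]\|\le v_2$. Splitting $h$ into $\Phi$ and the rest, and using (b), gives $\|C_2\|\le2\pi Uv_2+2(2T+U)v_1$. Estimate (c) completes the proof.

We shall also need a form that allows another zero of energy. Suppose that $\sigma\ge-2\Lambda$ on C and $\sigma\le2\Lambda$ on V, for some $\Lambda>0$. The polynomial $q(y)=\frac12+\frac14(3y-y^3)$ satisfies

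$$1-q=\tfrac14(y-1)^2(y+2),\qquad q=\tfrac14(y+1)^2(2-y).$$

So $q(\sigma/\Lambda)$ is at most 1 on C and at least 0 on V. Summing $w\,q(\sigma/\Lambda)$ yields

$$f_S^0\ge\frac{M_0}2+\frac{3M_1}{4\Lambda}-\frac{M_3}{4\Lambda^3}.\tag{10}$$

Equation (9) is a two-sided linear law whenever its left coefficient stays positive. Let us verify this for the discrete chain. Take even $N\ge4$ and $t_i\ge t_->0$, and suppose that the S levels of $h_0$ lie in $[-t_-,t_-]$.

For $h=h_0$ the spectrum is symmetric. With $\tilde a=\varrho_{i,i+1}$ and $\varphi=2\pi/N$, direct evaluation gives

$$\mu_1=-\tfrac12\tilde a^2\langle h_0\rangle,\qquad \mu_2=\tilde a^2\big[(1+\cos\varphi)\langle t_i^2+t_{i-1}^2\rangle-\cos\varphi\,\langle h_0^2\rangle\big].$$

Hence $m_0=0$ and $m_1\ge t_-^2/2$, for any arrangement of the defects.

Now let $U$, $\lambda$ and $\max\Phi-\min\Phi$ be at most $\delta$. The levels move by $O(\delta)$, and $\|(h_0-\varepsilon_s)s\|=O(\delta)$. By (7), the Fock term changes each $\mu_1$ and $\mu_2$ by $O(\delta)$. Thus $m_0=O(\delta)$ and $m_1\ge t_-^2/2-O(\delta)$. The lower coefficient stays positive for small $\delta$, uniformly in $N$ and $c$.

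### 3.2 Exciton effects

Define

$$\theta_-=\frac{\Omega_1}{\Omega_1+U},\qquad \theta_+=1+\frac{2\pi Uv_1}{g^2},\qquad \theta=\frac{\theta_+}{\theta_-},\qquad o=\frac{\rho}{1-\rho}.$$

**Result 2.** *At any Coulomb strength,*

$$\theta^{-1}o^0\le o\le\theta\,o^0.\tag{11}$$

*Moreover,*

$$R\le\frac{4o}{(1-\sqrt o)^2}\quad(o<1),\qquad 1-R\le\frac4{(\sqrt o-1)^2}\quad(o>1).\tag{12}$$

Since $(d,\mathcal Kd)=\sum W_{ij}|d_{ij}|^2$, we have $0\le\mathcal K\le U$. Positivity of $W$ gives $\mathcal J\ge0$. Since $|d_{jj}|\le\|d\|$, equations (5) and (6) give

$$\|\mathcal Jd\|\le(\pi Uv_1/g)\,\|d\|.\tag{13}$$

Applied to an eigenvector of $\mathcal J$, this shows that $\mathcal J\le\pi Uv_1/g$. Together with $L\ge g$, we obtain $\mathcal H\le\theta_+L$. In the other direction, $L\le\mathcal H+U\le(1+U/\Omega_1)\mathcal H$. Therefore

$$\theta_-L\le\mathcal H\le\theta_+L,\tag{14}$$

and (11) follows by taking expectation values in $d_S$ and $d_V$.

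A state assigned to S has strength at most $4\Omega_\nu|a^S_\nu|^2$. These states therefore carry at most $4f_S$ in total, and the others at most $4f_V$. The total strength is at least $(\sqrt{f_S}-\sqrt{f_V})^2$. This proves (12).

As long as $g$ and $\Omega_1$ stay away from zero, $\theta$ is bounded independently of $N$ and $c$. Both the linear onset of $\rho^0$ and the decay of $1-\rho^0$ then carry over to $\rho$.

The actual subgap absorption also contains intensity borrowed from the intercontinuum exciton. The strength $f_V$ is of order $N$, so even weak mixing could overwhelm a signal of order $n$. The next result excludes this. Put

$$\tilde U=U\Big(1+\frac{2\pi v_1}g\Big),\qquad \bar\omega=\frac{\|Ld_S\|_2^2}{f_S^0},$$

so that $\bar\omega$ is the mean HF energy of the midgap absorption. For $0<\Omega<G-\tilde U$, define

$$\eta=n\,\Omega\Big[\frac{\tilde Uv_1}{G(G-\tilde U-\Omega)}\Big]^2,\qquad \Gamma=f_S^0\Big[1-\frac Ug-\Big(1+\frac{\tilde U}g\Big)^2\frac{\bar\omega}\Omega\Big].$$

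**Result 3.** *The single-CI states with $\Omega_\nu\le\Omega$ have total strength at most $(\sqrt{f_S}+\sqrt\eta)^2$. If $\Gamma>\eta$, those among them that are assigned to S have strength at least $(\sqrt\Gamma-\sqrt\eta)^2$.*

Let $\mathcal B=2\mathcal J-\mathcal K$. By (b) and (13), $\|\mathcal Bd\|\le\tilde U\|d\|$. The same bound holds in the norm $\|\cdot\|_2$.

Let $\mathcal H_V$ be $\mathcal H$ compressed to the matrices $d=QdP_V$. On these, $\|e^{-\tau L}d\|\le e^{-\tau G}\|d\|$. The Dyson series and (5) then show that $D(\tau)=e^{-\tau\mathcal H_V}d_V$ obeys

$$\|D(\tau)\|\le e^{-\tau(G-\tilde U)}v_1/G .$$

Let $\Pi$ project on the states with $\Omega_\nu\le\Omega$. Then

$$\frac d{d\tau}\,\Pi e^{\tau\mathcal H}D(\tau)=\Pi e^{\tau\mathcal H}\big[(\mathcal BD(\tau))P_S\big].$$

The matrix in brackets has rank at most $n$. Its Hilbert-Schmidt norm is therefore at most $\sqrt n\,\tilde U\|D(\tau)\|$. We integrate from 0 to $\infty$. The upper boundary term vanishes because $\Omega<G-\tilde U$, and we find

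$$\sum_{\Omega_\nu\le\Omega}\Omega_\nu|a^V_\nu|^2\le\Omega\|\Pi d_V\|_2^2\le\eta.\tag{15}$$

For the midgap part,

$$\sum_{\Omega_\nu\le\Omega}\Omega_\nu|a^S_\nu|^2\ge f_S-\frac{\|\mathcal Hd_S\|_2^2}{\Omega}\ge\Gamma .\tag{16}$$

The second step uses $f_S\ge(1-U/g)f_S^0$ and $\|\mathcal Hd_S\|_2\le(1+\tilde U/g)\|Ld_S\|_2$.

The upper bound in Result 3 follows from (15) and the triangle inequality. For the lower bound, an assigned state has $|a^S_\nu+a^V_\nu|\ge|a^S_\nu|-|a^V_\nu|\ge0$. Apply the triangle inequality to the positive part of $|a^S_\nu|-|a^V_\nu|$, using (15) and (16).

Note that $\eta=O(U^2n)$. Suppose that $f_S^0/n$ is bounded below and that $\bar\omega$ lies below $G$ by a fixed margin. For small $U$, the subgap share and $R$ are then both of order $c$, uniformly in $N$.

### 3.3 Continuum limit

With contact interactions of any strength, the continuum HF hamiltonian has the form

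$$h=-iv\sigma_3\partial_x+\hat\Delta(x)+\Phi(x),\qquad \hat\Delta=\Delta_1\sigma_1+\Delta_2\sigma_2 .\tag{17}$$

The $\sigma_j$ are Pauli matrices. The functions $\Delta_1$ and $\Delta_2$ are the bond and site alternations, and $|\Delta|^2=\Delta_1^2+\Delta_2^2$.

The dipole components are $X=r\cos(x/r)$ and $r\sin(x/r)$. From now on a prime means $\partial_x$. We find

$$C_1=-ivX'\sigma_3,\qquad C_2=-v^2X''-2ivX'\hat\Delta\sigma_3 .$$

Using $\sum X'^2=1$, $\sum X'X''=0$ and $\sum X''^2=r^{-2}$, we obtain

$$\mu_1=0,\quad \mu_2=v^2,\quad \mu_3=-2v^2\langle\hat\Delta\rangle,\quad \mu_4=4v^2\langle|\Delta|^2\rangle+v^4/r^2 .$$

Because $\mu_1=0$ for each level, the total strength does not depend on the filling. It has the free value $vN/2\pi$, which is the known conductivity sum rule [7,8].

For $N\to\infty$, equation (8) becomes $m_0=0$, $m_1=v^2$ and $m_3=4v^2\bar E^2$, where

$$\bar E^2=\frac1n\sum_{s\in{\rm S}}\big(\langle|\Delta|^2\rangle+3\varepsilon_s^2-3\varepsilon_s\langle\hat\Delta\rangle\big).\tag{18}$$

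With $k_F=\pi c/2$, equation (9) reads

$$\frac{vk_F}{\bar E}\le\rho^0\le\frac{2vk_F}\gamma.\tag{19}$$

The lower bound is sharp. For constant $\Delta$ we have $\bar E^2=\Delta^2+v^2k_F^2$, and $vk_F/\bar E$ is exactly the Drude fraction.

**Result 4.** *Let $\Delta_{\rm m}=\sup|\Delta|$ and $u=vk_F/\Delta_{\rm m}$. For any smooth $\hat\Delta$ and $\Phi$, as $N\to\infty$,*

$$\rho^0\ge\frac{u}{\sqrt{u^2+\frac92u+7}}.\tag{20}$$

*No gap, periodicity or self-consistency is required.*

A chiral rotation $e^{i\sigma_3\alpha(x)}$ replaces $\Phi$ by its mean and leaves $X$ and $|\Delta|$ unchanged. Each level then lies within $\Delta_{\rm m}$ of the corresponding level at $\hat\Delta=0$.

Choose the zero of energy so that the unperturbed S levels fill $[-vk_F,vk_F]$. The mean of $|\varepsilon_s|$ is at most $vk_F/2+\Delta_{\rm m}$. The mean of $\varepsilon_s^2$ is at most $v^2k_F^2/3+vk_F\Delta_{\rm m}+\Delta_{\rm m}^2$. So (18) gives

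$$\bar E^2\le v^2k_F^2+\tfrac92vk_F\Delta_{\rm m}+7\Delta_{\rm m}^2\equiv\Lambda^2/4 .$$

Also $\sigma\ge-2\Delta_{\rm m}$ on C and $\sigma\le2\Delta_{\rm m}$ on V. Hence (10) applies and gives $f_S^0\ge nv^2/2\Lambda$, which is (20).

Thus a share at least linear in $c$, and its accumulation for $u\gg1$, occur for every array of defects, including random ones.

### 3.4 The self-consistent lattice

We now omit the Coulomb terms, so that $\hat\Delta=\Delta(x)\sigma_1$ and $\Phi=0$, and we set $v=1$. We quote the known form of the soliton lattice [15] and the bipolaron lattice [16].

The midgap bands are $e_1\le|\varepsilon|\le e_2$, and the continua are $|\varepsilon|\ge e_3$. The profile satisfies

$$\Delta''=2\Delta^3-2A\Delta+2B,\qquad \Delta'^2=\Delta^4-2A\Delta^2+4B\Delta+C_0 .\tag{21}$$

The constants are related to the band edges by

$$Y(\zeta)\equiv\zeta^3-A\zeta^2+\tfrac14(A^2-C_0)\zeta-\tfrac14B^2=\prod_{i=1}^3(\zeta-e_i^2).$$

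Put $\kappa^2=e_3^2-e_1^2$, $k^2=(e_3^2-e_2^2)/\kappa^2$ and $k'^2=1-k^2$. Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $K'=K(k')$. The functions $\Delta^2\pm\Delta'$ are translates of $A-2e_1^2-2\kappa^2{\rm dn}^2(\kappa x)$, and $c=\kappa/K$.

Writing $D_l$ for the spatial mean of $\Delta^l$, we have $D_2=A-2e_1^2-2\kappa^2E/K$. Averaging (21) and using $\overline{\Delta'^2}=-\overline{\Delta\Delta''}$ gives

$$3D_4=4AD_2-6BD_1-C_0.\tag{22}$$

**Result 5.** *At every concentration, $\rho^0\ge k_F/\bar E$, with*

$$\bar E^2=e_1^2+\kappa^2\frac EK+\frac{KK'}{2\pi\kappa^2}\,(D_4-D_2^2).\tag{23}$$

We evaluate (18) through the local densities, in the manner of the resolvent method [17]. For $h\psi=\varepsilon\psi$, the quantities $s_0=\psi^\dagger\psi$ and $s_j=\psi^\dagger\sigma_j\psi$ obey

$$s_0'=2\Delta s_2,\quad s_1'=2\varepsilon s_2,\quad s_2'=2\Delta s_0-2\varepsilon s_1,\quad s_3'=0,\quad s_0^2=s_1^2+s_2^2+s_3^2 .$$

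With $\zeta=\varepsilon^2$, substitution of (21) shows that a periodic solution is

$$s_0=A-2\zeta-\Delta^2,\quad s_1=\frac B\varepsilon-2\varepsilon\Delta,\quad s_2=-\Delta',\quad s_3^2=\frac{4Y(\zeta)}\zeta .$$

It describes the Bloch waves. The mean $\overline{s_0}$ is positive inside the midgap bands because $E\ge k'^2K$. The group velocity is $s_3/\overline{s_0}$, so the element of wavenumber is $\overline{s_0}\,d\zeta/4\sqrt Y$.

Define $I_l=\int_{e_1^2}^{e_2^2}\zeta^l\,d\zeta/4\sqrt Y$. The two signs of $\varepsilon$ contribute equally to (18), and we obtain

$$k_F=(A-D_2)I_0-2I_1,$$

$$k_F\bar E^2=(AD_2-D_4-3BD_1)I_0+(3A+D_2)I_1-6I_2 .$$

Since $\sqrt Y$ vanishes at both ends of the band, integrating its derivative gives $6I_2=4AI_1-\frac12(A^2-C_0)I_0$. Eliminating $I_2$ and $I_1$ leaves

$$k_F\bar E^2=\tfrac12(A-D_2)k_F+\big(2AD_2-3BD_1-\tfrac12C_0-D_4-\tfrac12D_2^2\big)I_0 .$$

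By (22), the bracket equals $\frac12(D_4-D_2^2)$. Inserting $I_0=K'/2\kappa$ and $k_F=\pi\kappa/2K$ proves (23).

For solitons, $e_1=B=0$ and $\kappa=\Delta_0/k$, where $\Delta_0$ is the undoped gap parameter [15]. Then $A=\kappa^2(1+k'^2)$ and $C_0=\kappa^4k^4$. With $\xi=v/\Delta_0$, equations (22) and (23) give

$$\rho^0\ge\rho_*=\frac\pi2\Big\{KE+\frac{2KK'}{3\pi}\big[(1+k'^2)KE+k'^2K^2-3E^2\big]\Big\}^{-1/2},\qquad c\xi=\frac1{kK}.\tag{24}$$

The table lists values of (24), obtained from tabulated elliptic integrals. The values of $\rho_*$ are rounded down.

| $k^2$ | 0.99 | 0.97 | 0.95 | 0.90 | 0.50 |
|---|---|---|---|---|---|
| $c\xi$ | 0.272 | 0.322 | 0.353 | 0.409 | 0.763 |
| $\rho_*$ | 0.718 | 0.811 | 0.856 | 0.911 | 0.992 |

For $\xi=7$, the usual value for polyacetylene [1], the second column of values guarantees more than 80 percent at 4.6 percent doping.

As $c\to0$, we have $\bar E\to\Delta_0/\sqrt3$ and $\gamma\to\Delta_0$. By (19), the slope of $\rho^0$ against $c\xi$ lies between $\pi\sqrt3/2=2.72$ and $\pi$. The known single-soliton value is about 2.8 [7,8], so the lower bound is accurate to about 4 percent there.

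As $k\to0$, we have $KE=\frac{\pi^2}4(1+k^4/32+\dots)$, while the second term in the braces is $O(k^8\ln k)$. Therefore

$$1-\rho^0\le\frac{1+o(1)}{4\pi^4(c\xi)^4}\qquad(c\xi\to\infty).\tag{25}$$

Finally, electron-hole symmetry gives $\|Ld_S\|_2^2\le\frac12\sum_s\mu_2=nv^2/2$, so $\bar\omega\le2\bar E$. For dilute solitons this is at most $1.16\,\Delta_0$, against $G=2\Delta_0$. The margin required after Result 3 is thus wide in this limit.

## 4 Bipolaron lattice systems: Confinement effects

Results 1 to 5 did not assume a degenerate ground state. They therefore hold for the combined strength of the two bipolaron-continuum excitons. We now examine the confinement and then separate the two excitons, using the continuum model.

In the dilute limit, $e_1$ and $e_2$ tend to the bipolaron level $\omega_0$, and $\kappa^2=\Delta_0^2-\omega_0^2$. Around each bipolaron [3,13],

$$\Delta^2=\Delta_0^2-\kappa^2\big[{\rm sech}^2(\kappa x+\tfrac\chi2)+{\rm sech}^2(\kappa x-\tfrac\chi2)\big],\qquad \tanh\chi=\kappa/\Delta_0 .$$

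The period is $2K/\kappa$. Integrating the square of the bracket gives

$$D_4-D_2^2\simeq\frac{\kappa^4}{2K}\Big[\frac83+\frac{8(\chi\coth\chi-1)}{\sinh^2\chi}\Big].$$

Since $K'\to\pi/2$ and $\sinh\chi=\kappa/\omega_0$, equation (23) yields

$$\liminf_{c\to0}\frac{\rho^0}c\ge\frac{\pi v}{2\bar E},\qquad \bar E^2=\frac{\kappa^2}3+\omega_0^2\,\chi\coth\chi.\tag{26}$$

As the confinement increases, $\bar E^2$ goes from $\Delta_0^2/3$ to $\Delta_0^2$. The guaranteed slope is thus reduced by $\sqrt3$ between free solitons and shallow bipolarons.

Let S$_+$ and S$_-$ be the upper and lower midgap bands. The lower exciton, S$_+\to{}$C, has HF share $\rho_{\rm low}$. The upper exciton, S$_-\to{}$C, has HF share $\rho_{\rm up}$.

**Result 6.** *For any hamiltonian (17), $\rho_{\rm low}$ obeys (20) with $u$ replaced by $u/2$. If $\Delta_2=\Phi=0$, then also $\rho_{\rm low}\ge\rho_{\rm up}$, and hence $\rho_{\rm low}\ge vk_F/2\bar E$.*

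The proof of (20) used only that S consists of the highest occupied levels. It therefore applies to the $n/2$ levels of S$_+$, which gives the first statement.

For the second, apply $M_0=0$ to the set S$_+$. It says that the strength of S$_+\to{}$C equals the sum of the strengths of the blocked transitions V${}\to{}$S$_+$ and S$_-\to{}$S$_+$. The matrix $\sigma_2$ anticommutes with $h$ and commutes with $X$. So V${}\to{}$S$_+$ has the same strength as S$_-\to{}$C. The difference between the two excitons is therefore exactly the strength of S$_-\to{}$S$_+$, which is nonnegative. The last inequality follows from (19).

The strength thus accumulates in the lowest exciton by itself when $u\gg1$. The weakness of the upper exciton was known for a single bipolaron [3] and was seen numerically in [5]. Result 6 establishes the ordering at every concentration.

For the discrete model with Ohno interactions, (14) applies to each part of the dipole separately. The single-CI multiplies each of the three exciton strengths by a factor between $\theta_-$ and $\theta_+$.

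## 5 Summary

The concentration dependence observed in [5] has been derived from sum rules, with no restriction on the size of the ring.

(1) At any Coulomb strength, the HF midgap share lies between the two bounds (9), which are proportional to $c$. The single-CI changes the ratio of the exciton strengths by at most the factor $\theta$. At weak coupling, the subgap absorption is of order $c$ even when borrowed intensity is included.

(2) In the continuum model, the linear onset and the accumulation follow from the single inequality (20), for any gap profile and Hartree potential. The same holds for the lowest bipolaron exciton alone.

(3) For the self-consistent lattices without Coulomb terms, (23) and (24) give closed-form lower bounds at all concentrations.

## 6 Discussion

The linear law has a simple origin. The sum rule $M_1$ is the Thomas-Reiche-Kuhn rule for $h^2$, which in the continuum is a Schrödinger operator. Each midgap level contributes the same amount $v^2$ to it, whatever the shape of the defect. The shape enters only through the energy sums $\varepsilon_\beta+\varepsilon_s$, and $M_3$ keeps these of the order of the gap at low doping.

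The results have definite limits. As in [5], the lattice is adiabatic and the electrons are treated by HF and single-CI. For the discrete model, the HF solution and the gaps $g$ and $\Omega_1$ are inputs, and we have not proved that they stay finite at all concentrations.

The inequality (9) is exact at strong coupling, but positivity of its lower coefficient was established only for weak Coulomb terms and for the local hamiltonians (17). The lower bound on $R$ at small $c$ also needs weak coupling. At $U=4t$, one of the values used in [5], the factor $\theta$ is large. Result 2 then preserves the orders of the onset and the saturation, but not the figure of 80 percent. Finally, the bounds do not determine the sign of the single-CI correction to the share, which [5] found to be positive.

## References

[1] Su W P, Schrieffer J R and Heeger A J 1980 *Phys. Rev.* B **22** 2099

[2] Suzuki N, Ozaki M, Etemad S, Heeger A J and MacDiarmid A G 1980 *Phys. Rev. Lett.* **45** 1209

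[3] Fesser K, Bishop A R and Campbell D K 1983 *Phys. Rev.* B **27** 4804

[4] Abe S, Yu J and Su W P 1992 *Phys. Rev.* B **45** 8264

[5] Harigaya K, Shimoi Y and Abe S 1995 *Exciton effects in soliton and bipolaron lattice states of doped electron-phonon Peierls systems*, arXiv:cond-mat/9411027 and cond-mat/9503053

[6] Takayama H, Lin-Liu Y R and Maki K 1980 *Phys. Rev.* B **21** 2388

[7] Horovitz B 1982 *Solid State Commun.* **41** 593

[8] Kivelson S, Lee T K, Lin-Liu Y R, Peschel I and Yu L 1982 *Phys. Rev.* B **25** 4173

[9] Choi H Y and Mele E J 1986 *Phys. Rev.* B **34** 8750

[10] Sukumar C V 2018 arXiv:1809.06073

[11] Onishi Y and Fu L 2024 *Phys. Rev.* X **14** 011052

[12] Harrell E M and Stubbe J 1997 *Trans. Am. Math. Soc.* **349** 1797

[13] Brazovskii S A and Kirova N N 1981 *JETP Lett.* **33** 4

[14] Bhatia R 2007 *Positive Definite Matrices* (Princeton: Princeton University Press) ch 1

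[15] Horovitz B 1981 *Phys. Rev. Lett.* **46** 742; Thies M 2003 arXiv:hep-th/0308164

[16] Thies M and Urlichs K 2005 arXiv:hep-th/0505024; Schnetz O, Thies M and Urlichs K 2005 arXiv:hep-th/0511206, and the polymer literature cited there

[17] Başar G and Dunne G V 2008 arXiv:0806.2659
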